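\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Submodularity of the\\ Cut-Set Function for Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parvaresh and Etkin proved that the information across a cut of a relay network is a submodular function of the cut, provided that the nodes have independent inputs and independent noises. Their theorem allows minimum cuts of deterministic, Gaussian and erasure networks to be found in polynomial time. The known proofs break the cut-set function into entropies and analyze the pieces separately. We give a proof that consists of one cancellation and one use of data processing. It shows that moving a node to the source side changes the cut value by the mutual information between that node's signals and the signals left on the destination side, less a constant that depends only on the node. No entropy appears, and only the cut-set function itself has to be finite.
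\end{abstract}

\section{Introduction}

In a relay network a source reaches its destination through intermediate nodes that share a communication medium. For several models of such networks, the best available description of the capacity is a minimum over cuts. This description is exact for the linear deterministic model~\cite{ADT} and for wireless erasure networks~\cite{Dana}. For Gaussian networks it is accurate up to a gap that depends only on the number of nodes~\cite{ADT}.

Suppose that each node $i\in\cV$ transmits $X_i$ and receives $Y_i$. The value of the cut with source side $A$ is
\begin{equation}
F(A)=I(\bX_A;\bY_{A^c}\mid \bX_{A^c}).
\label{eq:F}
\end{equation}
There are exponentially many cuts. Parvaresh and Etkin~\cite[Theorem~1]{PE} showed that $F$ is submodular when the inputs are independent and the outputs are conditionally independent given the inputs. The minimum cut can then be found by submodular minimization, and their results on capacity computation and power optimization rest on this fact.

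We know of three earlier proofs. The one in~\cite{PE} rewrites the increment of $F$ as a combination of four conditional entropies and checks the monotonicity of three of them. Cardone, Tuninetti and Knopp~\cite{CTK} write $F$ as a difference of two conditional entropies, and verify that one is submodular and the other modular. The simplest proof, and the closest to ours, is that of Raja and Viswanath~\cite[Proposition~1]{RV}. It is stated for layered networks but does not need the layering. It starts from
\begin{equation}
F(A)=H(\bX_{A^c},\bY_{A^c})-H(\bX_{A^c})-H(\bY_{A^c}\mid\bX_\cV)
\label{eq:RV}
\end{equation}
and then establishes that the first term is submodular, that the second is modular, and that the third is modular. As written, all three proofs require finite entropies.

In this paper we do not decompose $F$. We compare three of its values directly, and the channel law cancels. What remains is a single mutual information, whose monotonicity is the theorem. Compared with~\cite{RV}, this removes the three auxiliary set functions, the appeal to submodularity of entropy, the two modularity checks, and the finiteness condition on entropies. The two arguments are related, since our identity can also be deduced from~\eqref{eq:RV} when its terms are finite. For finite alphabets, where~\cite{RV} is already short, the saving is a few steps. For other alphabets we also avoid any quantization or limiting argument.

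The model for the proof is the usual count for a directed graph. Moving a vertex $a$ to the source side changes the cut by the number of arcs between $a$ and the remaining destination side, in either direction, minus the in-degree of $a$. Our identity has the same form, with mutual information in place of the number of arcs. It is a network version of the standard formula
\[
I(X;U)+I(X;W)-I(X;U,W)=I(U;W)
\]
for $U$ and $W$ conditionally independent given $X$. For two nodes it resembles the conservation law for directed information~\cite{Massey}. The idea of grouping inputs with outputs already appears in~\cite{ADT,RV}.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:submodular} proves the theorem and then extends it to signals that have no density. Section~\ref{sec:models} recalls how it applies to the three wireless models.

\section{Notation}
\label{sec:notation}

The node set $\cV$ is finite, $A^c=\cV\setminus A$, and we write $a$ for the singleton $\{a\}$. We put $\bX_A=(X_i)_{i\in A}$, and likewise for other signals, and we abbreviate $\bX_\cV$ to $\bX$. The pair of signals at node $i$ is
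\[
Z_i=(X_i,Y_i).
\]

As in~\cite{PE}, the network is described by probability mass functions or densities, all denoted by $p$. Discrete and continuous signals may be mixed: each signal may have its own $\sigma$-finite reference measure. Densities evaluated at the random signals are almost surely positive and finite, and
\[
I(U;W\mid T)=\E\log\frac{p(W\mid U,T)}{p(W\mid T)}.
\]
When this quantity is finite the logarithm is integrable, so such expectations may be added and subtracted. Logarithms are binary. The only inequality we use is data processing in the form $I(U;W)\le I(U;W,W')$.

\section{Submodularity of the cut-set function}
\label{sec:submodular}

A function $f:2^\cV\to\mathbb{R}$ is \emph{submodular} if
\[
f(A\cup a)-f(A)\ge f(B\cup a)-f(B)
\]
whenever $A\subseteq B\subseteq\cV$ and $a\notin B$. This is the definition used in~\cite{PE}. It concerns real-valued functions, so the cut values are understood to be finite. By~\eqref{eq:F},
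\begin{equation}
F(A)=\E\log\frac{p(\bY_{A^c}\mid\bX)}{p(\bY_{A^c}\mid\bX_{A^c})}.
\label{eq:ratio}
\end{equation}

\begin{thm}[Parvaresh and Etkin]
\label{thm:main}
If the inputs $X_i$, $i\in\cV$, are independent, and the outputs $Y_i$, $i\in\cV$, are conditionally independent given $\bX$, then $F$ is submodular.
\end{thm}

\begin{proof}
Let $a\notin A$ and $S=(A\cup a)^c$. The cuts $A\cup a$, $\cV\setminus a$ and $A$ have complements $S$, $a$ and $S\cup a$. Hence
\begin{align}
F(A\cup a)&+F(\cV\setminus a)-F(A)\nonumber\\
&\stackrel{(a)}{=}\E\log
\frac{p(Y_a,\bY_S\mid X_a,\bX_S)}{p(Y_a\mid X_a)\,p(\bY_S\mid\bX_S)}\nonumber\\
&\stackrel{(b)}{=}I(Z_a;\bZ_S).
\label{eq:key}
\end{align}
In (a) the three numerators in~\eqref{eq:ratio} cancel, because $p(\bY_S\mid\bX)\,p(Y_a\mid\bX)=p(Y_a,\bY_S\mid\bX)$. In (b) we multiply the fraction above and below by $p(X_a,\bX_S)=p(X_a)\,p(\bX_S)$.

Enlarging $A$ shrinks $S$, which cannot increase $I(Z_a;\bZ_S)$, and it leaves $F(\cV\setminus a)$ unchanged. So it cannot increase $F(A\cup a)-F(A)$.
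\end{proof}

\begin{rmk}
The proof gives the exact slack. For $A\subseteq B$ and $a\notin B$, \eqref{eq:key} and the chain rule show that the increment at $A$ exceeds the increment at $B$ by
\[
I\big(Z_a;\bZ_{B\setminus A}\mid\bZ_{(B\cup a)^c}\big).
\]
\end{rmk}

Each hypothesis was used once, and the next example shows that neither can be dropped. A numerical Gaussian example with correlated inputs is given in~\cite{PE}.

\medskip\noindent
{\bf Example.} Take $\cV=\{1,2,3\}$, and let all signals not mentioned be constant.

First let $X_1=X_2=Y_3$ be one fair bit. Then $F(\emptyset)=F(\{1\})=F(\{2\})=0$ and $F(\{1,2\})=1$. The increment due to node $1$ rises from $0$ at $\emptyset$ to $1$ at $\{2\}$.

Next let $X_3$ and $N$ be independent fair bits, with $Y_1=N$ and $Y_2=X_3\oplus N$. Then $F(\{3\})=1$ and $F(\{1,3\})=F(\{2,3\})=F(\cV)=0$. The increment due to node $1$ rises from $-1$ at $\{3\}$ to $0$ at $\{2,3\}$.

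\medskip
Densities are not essential either. For random variables in standard Borel spaces, mutual information takes values in $[0,\infty]$, vanishes under the corresponding conditional independence, and obeys the chain rule
\[
I(U,U';W\mid T)=I(U;W\mid T)+I(U';W\mid U,T);
\]
see~\cite{Gray}. These facts give data processing, and they also give a second derivation of~\eqref{eq:key}, independent of the first.

\begin{prop}
\label{prop:general}
Theorem~\ref{thm:main} holds for arbitrary signals with values in standard Borel spaces.
\end{prop}

\begin{proof}
Keep $A$, $a$ and $S$ as above. We have $F(A\cup a)=I(X_a,\bX_A;\bZ_S)$ because $I(X_a,\bX_A;\bX_S)=0$. We also have $F(\cV\setminus a)=I(\bZ_S,\bX_A;Y_a\mid X_a)$ because $I(\bY_S;Y_a\mid\bX)=0$. By the chain rule,
\begin{alignat*}{2}
F(A\cup a)&=I(X_a;\bZ_S)&&+I(\bX_A;\bZ_S\mid X_a),\\
F(\cV\setminus a)&=I(Y_a;\bZ_S\mid X_a)&&+I(\bX_A;Y_a\mid X_a,\bZ_S).
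\end{alignat*}
On the right, the first column sums to $I(Z_a;\bZ_S)$. The second sums to $I(\bX_A;\bZ_S,Y_a\mid X_a)$, which equals $F(A)$ because $I(\bX_A;\bX_S\mid X_a)=0$. This is~\eqref{eq:key}, and submodularity follows as before.
\end{proof}

\section{Wireless network models}
\label{sec:models}

The applications below are those of~\cite{PE}. We include them to show that nothing further is needed to recover them.

Let $s$ be the source, $d$ the destination, and $n=|\cV|$. An $s$--$d$ cut is a set $\Omega=A\cup s$ with $A\subseteq\cV\setminus\{s,d\}$. By Theorem~\ref{thm:main}, $A\mapsto F(A\cup s)$ is submodular. Orlin's algorithm~\cite{Orlin} minimizes a submodular function on at most $n$ elements with $O(n^5)$ evaluations and $O(n^6)$ further operations. For each model it therefore suffices to check the two hypotheses and to evaluate $F$.

\subsection{Deterministic model}

Here the signals are vectors over a finite field $\mathbb{F}$, and each output is a linear function of $\bX$. The outputs are thus conditionally independent given $\bX$. Take independent uniform inputs, and let $\Lambda_\Omega$ be the transfer matrix from $\Omega$ to $\Omega^c$. Given $\bX_{\Omega^c}$, the vector $\bY_{\Omega^c}$ is uniform on a translate of the column space of $\Lambda_\Omega$. Hence
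\[
F(\Omega)=\operatorname{rank}(\Lambda_\Omega)\,\log|\mathbb{F}|.
\]
The minimum of this expression over $s$--$d$ cuts is the capacity~\cite{ADT}.

\subsection{Gaussian relay network}

Here $Y_j=\sum_i h_{ij}X_i+N_j$, where the noises $N_j\sim\mathcal{CN}(0,1)$ are independent of each other and of $\bX$. Take independent inputs $X_i\sim\mathcal{CN}(0,P_i)$, where $P_i$ is the power available at node $i$. Both hypotheses hold, and
\[
F(\Omega)=\log\det\big(I+H_\Omega P_\Omega H_\Omega^\dagger\big),
\]
where $H_\Omega$ is the matrix of gains from $\Omega$ to $\Omega^c$ and $P_\Omega=\operatorname{diag}(P_i)_{i\in\Omega}$. The minimum over $s$--$d$ cuts is within $O(n)$ bits of the capacity~\cite{ADT}. The same minimization is the separation step of the power optimization in~\cite{PE}.

\subsection{Wireless erasure network}

Here node $i$ broadcasts a bit $X_i$, and the copy sent to node $j$ is erased with probability $\epsilon_{ij}$. We set $\epsilon_{ij}=1$ if there is no link. Erasures are independent of each other and of $\bX$, and $Y_j$ lists the symbols arriving at $j$. With independent fair input bits, both hypotheses hold. The nodes of $\Omega^c$ learn exactly those bits from $\Omega$ of which some copy survives, so
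\[
F(\Omega)=\sum_{i\in\Omega}\Big(1-\prod_{j\in\Omega^c}\epsilon_{ij}\Big).
\]
For the acyclic networks of~\cite{Dana}, in which the destination knows the erasure locations, the minimum over $s$--$d$ cuts is the capacity.

\end{document}
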